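\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\kk}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\title{Nondegenerate Refinements of Two-Dimensional LP-Type Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
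For every integer $k$, we construct an LP-type problem of dimension two whose nondegenerate refinements all have dimension at least $k$. Hence no function of the dimension bounds the cost of removing degeneracy, which settles the problem left open by Matou\v sek and \v Skovro\v n. The same construction gives set systems of comatching number two whose nerves have arbitrarily large Leray number. The proof extracts a large basis from nonzero homology, and produces the homology by an iterated cubical construction. Finally, we show that degeneracy can be removed efficiently over a finite convex geometry, even when some constraints may be violated. This proves the case $d=1$ of the collapsibility conjecture of Kim and Lew.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite set, whose elements are called constraints, and let $w\colon2^V\to\RR$. The pair $(V,w)$ is an \emph{LP-type problem} if the following conditions hold for all $F\subseteq G\subseteq V$ and $h\in V$.
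\begin{itemize}
\item Monotonicity: $w(F)\le w(G)$.
\item Locality: if $w(F)=w(G)<w(G\cup\{h\})$, then $w(F)<w(F\cup\{h\})$.
\end{itemize}
A \emph{basis} is a set $B$ such that $w(B')<w(B)$ for all $B'\subsetneq B$. The \emph{dimension} of the problem is the largest cardinality of a basis. These axioms, due to Sharir and Welzl \cite{SW}, cover linear programming, smallest enclosing balls, and many other geometric optimization problems.

A problem is \emph{nondegenerate} if distinct bases have distinct values. A \emph{refinement} of a monotone function $w$ is an LP-type problem $(V,w')$ such that $w(F)<w(G)$ implies $w'(F)<w'(G)$. Passing to a nondegenerate refinement is the abstract form of perturbing an input into general position. Matou\v sek's algorithm for optimization with few violated constraints \cite{Mat95} requires this step, and its running time depends on the dimension of the refinement. One would therefore like to know how much the dimension has to grow.

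Matou\v sek and \v Skovro\v n \cite{MS} constructed problems of dimension $D$ whose nondegenerate refinements have dimension at least $(1+\varepsilon)D$, for a small constant $\varepsilon>0$. Matou\v sek \cite{Mat09} improved the factor to two by a topological argument. He also obtained an unbounded increase for a weaker notion, in which a special value $-\infty$ is exempt from locality. For the axioms above, these papers leave open whether some function of $D$ always suffices, and to our knowledge the factor two has remained the best lower bound.

We prove that there is no such function.

\begin{theorem}\label{thm:main}
For every $q\ge0$, there is an LP-type problem of dimension two such that each of its nondegenerate refinements has dimension at least $q+2$.
\end{theorem}

Dimension two is optimal, since a problem of dimension one can be made nondegenerate at no cost; see Remark~\ref{rem:size}.

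The examples also answer a question about Helly-type theorems. Fix a field $\kk$. A simplicial complex is \emph{$d$-Leray} if its induced subcomplexes have no reduced homology over $\kk$ in degrees at least $d$. It is \emph{$d$-collapsible} if it can be reduced to the void complex by repeatedly choosing a face of cardinality at most $d$ that lies in a unique facet, and deleting all faces containing it. Every $d$-collapsible complex is $d$-Leray \cite{Wegner}. The \emph{comatching number} of a family $\cF$ of sets is the largest $k$ for which there are $F_1,\dots,F_k\in\cF$ and points $x_1,\dots,x_k$ with $x_i\in F_j$ if and only if $i\ne j$. Pohoata, Yang, and Zhang \cite{PYZ} proved a colorful Helly theorem for families of bounded comatching number. They showed that the Leray number of the nerve can exceed the comatching number by a constant factor, and asked whether it is bounded in terms of the comatching number.

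\begin{theorem}\label{thm:comatching}
For every $q\ge0$, there is a finite family of sets with comatching number two whose nerve has nonzero reduced homology in degree $q$ over every field. In particular, the nerve is neither $q$-Leray nor $q$-collapsible.
\end{theorem}

Convex geometries behave very differently. For a complex $\cK$ on $V$ and $t\ge0$, the \emph{tolerance complex} $\cT_t(\cK)$ consists of the subsets of $V$ that become faces of $\cK$ after the deletion of at most $t$ elements. A hypergraph is \emph{$\tau$-critical} if it has no isolated vertices and deleting any edge lowers its transversal number. Let $\eta(r,s)$ be the largest number of vertices of an $r$-uniform $\tau$-critical hypergraph with transversal number $s$. Then $\eta(r,1)=r$, and $\eta(2,s)=2s$ by \cite{EG}.

\begin{theorem}\label{thm:convex}
Let $E$ be a nonempty finite convex geometry with Helly number at most $d+1$. Let $(F_v)_{v\in V}$ be closed sets with nerve $\cK$, and let $t\ge0$. Order $E$ as $p_1,\dots,p_m$ so that all initial segments are closed. For $G\subseteq V$, let $w_t(G)$ be the least $j$ such that $p_j\notin F_v$ for at most $t$ indices $v\in G$, with $w_t(G)=m+1$ if there is no such $j$. Then:
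\begin{enumerate}[label=\textup{(\roman*)}]
\item $w_t$ has a nondegenerate refinement of dimension at most $\eta(d+1,t+1)$;
\item $\cT_t(\cK)$ is $(\eta(d+1,t+1)-1)$-collapsible.
\end{enumerate}
\end{theorem}

Kim and Lew \cite{KL} conjectured that (ii) holds for every $d$-collapsible complex $\cK$. For $d=1$ they proved the corresponding Leray bound. Selvaraja \cite{Sel} recently proved the case $d=1$ when $t\le3$, when $\dim\cK\le4$, and when $\cK$ is a nerve of subtrees of a spider. Corollary~\ref{cor:KL} gives the whole case $d=1$. We do not settle the conjecture for arbitrary $d$-collapsible complexes with $d\ge2$.

One step in the proof of Theorem~\ref{thm:main} parallels the witness principle of Ahmed and Namiq \cite[Theorem~4.3]{AN}, which they used to compute the regularity of symbolic powers of co-chordal edge ideals. It says that, for a closure stable complex on a finite convex geometry, nonzero homology in degree $q$ forces a free closed nonface with $q+2$ elements. Their argument adds the closed sets one at a time and records when a homology class can die. In Theorem~\ref{thm:witness} we run a similar argument on the bases of a nondegenerate problem, where it produces a basis with $q+2$ elements. The idea of obstructing refinements by topology is Matou\v sek's \cite{Mat09}, and the underlying sweep goes back to Wegner \cite{Wegner}.

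It then remains to find closure spaces with homology in high degree but with no independent set of three points. We obtain them by iterating a passage from a closure space $E$ to a closure space on the cube $\{0,1\}^E$. This operation is a closure-theoretic form of Danzer's power complexes \cite{Danzer}. Osajda \cite{Osajda} iterated a related operation to construct hyperbolic Coxeter groups of large cohomological dimension; see also \cite{CKV}. Its effect on homology is the standard splitting for real moment-angle complexes \cite{BP}. The new point is Lemma~\ref{lem:breadth}: the operation never creates an independent triple.

Section~\ref{sec:intervals} describes nondegenerate problems through intervals of the Boolean lattice, and Section~\ref{sec:witness} proves the witness theorem. Section~\ref{sec:cubes} contains the cubical construction. Section~\ref{sec:convex} treats convex geometries. The three theorems and their consequences are deduced in Section~\ref{sec:proof}.

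\section{Interval decompositions}\label{sec:intervals}

Let $(V,w)$ be an LP-type problem. For $G\subseteq V$, put
\[
T(G)=\{h\in V:w(G\cup\{h\})=w(G)\}.
\]
Then $G\subseteq T(G)$, and
\begin{equation}\label{eq:T}
F\subseteq G\ \text{ and }\ w(F)=w(G)\quad\Longrightarrow\quad T(F)=T(G).
\end{equation}
Here $T(F)\subseteq T(G)$ is locality, and the reverse inclusion follows from monotonicity. Adding the elements of $T(G)$ to $G$ one at a time and using \eqref{eq:T}, we obtain $w(T(G))=w(G)$. Note also that every set contains a basis with the same value.

Write $[B,T]=\{G:B\subseteq G\subseteq T\}$. An \emph{interval decomposition} of a family $\cN\subseteq2^V$ is a partition into nonempty intervals $[B_1,T_1],\dots,[B_m,T_m]$ such that
\begin{equation}\label{eq:order}
F\in[B_i,T_i],\quad G\in[B_j,T_j],\quad F\subseteq G\quad\Longrightarrow\quad i\le j.
\end{equation}
It has \emph{width at most $k$} if $|B_i|\le k$ for all $i$. This holds vacuously, for every $k$, when $\cN$ is empty. Suppose that a family is divided into an ordered list of parts, and that no member of a later part is contained in a member of an earlier one. Then decompositions of the parts can be concatenated to a decomposition of the family. We use this repeatedly.

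\begin{lemma}\label{lem:intervals}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(V,w)$ is nondegenerate, then its level sets are the intervals $[B,T(B)]$, where $B$ runs over the bases.
\item Given an interval decomposition of $2^V$, put $w'(G)=i$ for $G\in[B_i,T_i]$. Then $(V,w')$ is a nondegenerate LP-type problem with bases $B_1,\dots,B_m$.
\item A simplicial complex with an interval decomposition of width at most $k$ is $k$-collapsible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B$ be the unique basis of value $c$. If $w(G)=c$, then $B\subseteq G$, and \eqref{eq:T} gives $G\subseteq T(G)=T(B)$. Conversely, $w(T(B))=c$, so $w$ is constant on $[B,T(B)]$.

(ii) Monotonicity is \eqref{eq:order}. For $G\in[B_i,T_i]$, we have $w'(G\cup\{h\})>w'(G)$ exactly when $h\notin T_i$. This condition depends only on $i$ and $h$, which proves locality. The only minimal set of value $i$ is $B_i$.

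(iii) By \eqref{eq:order}, every face containing $B_m$ belongs to $[B_m,T_m]$. Hence $T_m$ is the only facet containing $B_m$, and deleting this interval is an allowed collapse. Now use induction on $m$.
\end{proof}

The next bound shows that the dimension in Theorem~\ref{thm:main} can grow only slowly with the number of constraints. Its proof is a standard halving argument.

\begin{proposition}\label{prop:upper}
An LP-type problem of dimension $D\ge1$ with $n$ constraints has a nondegenerate refinement of dimension at most $1+D^2\ln(n+1)$.
\end{proposition}

\begin{proof}
Call the sets $T(G)$ tops. By \eqref{eq:T}, every top comes from a basis, so there are at most $(n+1)^D$ tops. The families $\cN_T=\{G\subseteq T:w(G)=w(T)\}$, one for each top $T$, partition $2^V$. Comparable sets of equal value lie in the same family. By Lemma~\ref{lem:intervals}(ii), it suffices to decompose each $\cN_T$ and to concatenate in order of increasing value.

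Fix $T$ and put $c=w(T)$. For $P\subseteq T$, let $N(P)$ be the number of tops of value less than $c$ that contain $P$. Put $f(0)=0$ and $f(N)=1+D\ln N$ for $N\ge1$. We claim that, for $P\subseteq U\subseteq T$, the family $\cN_T\cap[P,U]$ has a decomposition of width at most $|P|+f(N(P))$.

We use induction on $|U\setminus P|$. If $w(U)<c$, the family is empty. If $N(P)=0$, then $w(P)=c$ and the family is $[P,U]$. Otherwise choose a basis $B\subseteq U$ of value $c$. No top counted by $N(P)$ contains $B$, so some $h\in B\setminus P$ is missing from at least $N(P)/D$ of these tops. Therefore $f(N(P\cup\{h\}))\le f(N(P))-1$. Applying induction to $[P,U\setminus\{h\}]$ and $[P\cup\{h\},U]$, in this order, proves the claim. Finally, take $P=\varnothing$ and $U=T$.
\end{proof}

\section{Nondegeneracy and homological witnesses}\label{sec:witness}

A \emph{sublevel complex} of $w$ is a simplicial complex of the form $\{G\subseteq V:w(G)\le c\}$. The following is the analogue of \cite[Theorem~4.3]{AN}. Bases $B$ with $T(B)=B$ take the place of free closed sets.

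\begin{theorem}\label{thm:witness}
Let $(V,w)$ be a nondegenerate LP-type problem, and let $\cK$ be a sublevel complex of $w$. If $\widetilde H_q(\cK;\kk)\ne0$ for some $q\ge0$, then there is a basis $B\notin\cK$ with $T(B)=B$ and $|B|=q+2$.
\end{theorem}

\begin{proof}
Let $\cK=\cK_0\subsetneq\cK_1\subsetneq\dots\subsetneq\cK_m=2^V$ be the sublevel complexes containing $\cK$. By Lemma~\ref{lem:intervals}(i), we have $\cK_i\setminus\cK_{i-1}=[B_i,T(B_i)]$ for a basis $B_i\notin\cK$. The relative chain complex of $(\cK_i,\cK_{i-1})$ is thus the augmented chain complex of the simplex on $T(B_i)\setminus B_i$, shifted up by $|B_i|$. It is acyclic when $T(B_i)\ne B_i$. When $T(B_i)=B_i$, its homology is concentrated in degree $|B_i|-1$.

Suppose that no $B_i$ has the required properties. Then $H_{q+1}(\cK_i,\cK_{i-1};\kk)=0$ for all $i$, and the long exact sequences show that every map
\[
\widetilde H_q(\cK_{i-1};\kk)\longrightarrow\widetilde H_q(\cK_i;\kk)
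\]
is injective. Hence $\widetilde H_q(\cK;\kk)$ embeds in the reduced homology of a full simplex, a contradiction.
\end{proof}

\begin{corollary}\label{cor:witness}
If a sublevel complex $\cK$ of an LP-type problem has $\widetilde H_q(\cK;\kk)\ne0$ for some $q\ge0$, then every nondegenerate refinement has dimension at least $q+2$.
\end{corollary}

\begin{proof}
Let $w'$ be a nondegenerate refinement of $w$. For $F\in\cK$ and $G\notin\cK$ we have $w(F)<w(G)$, and hence $w'(F)<w'(G)$. So $\cK$ is also a sublevel complex of $w'$, and Theorem~\ref{thm:witness} applies.
\end{proof}

\section{Closure spaces and cubes}\label{sec:cubes}

A \emph{closure space} is a nonempty finite set $E$ with an extensive, monotone, and idempotent operator $\cl$ on its subsets such that $\cl(\varnothing)=\varnothing$. A set $X\subseteq E$ is \emph{independent} if $x\notin\cl(X\setminus\{x\})$ for all $x\in X$. The \emph{breadth} of $E$ is the largest cardinality of an independent set. Subsets of independent sets are independent, so the breadth is at most two exactly when there is no independent triple. We associate with $E$ the simplicial complex
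\[
\cK(E)=\{X\subseteq E:\cl(X)\ne E\}.
\]

\begin{lemma}\label{lem:LP}
For every closure space $E$, there is an LP-type problem $(E,w)$ whose dimension is the breadth of $E$ and which has $\cK(E)$ as a sublevel complex.
\end{lemma}

\begin{proof}
List the closed sets as $C_1,\dots,C_m=E$ in nondecreasing order of cardinality, and put $w(G)=i$ when $\cl(G)=C_i$. This function is monotone. If $w(F)=w(G)$, then $\cl(F)=\cl(G)$, and so $\cl(F\cup\{h\})=\cl(G\cup\{h\})$ for every $h$. This gives locality. A set is a basis exactly when no proper subset has the same closure, that is, when it is independent. Finally, $\cK(E)=\{G:w(G)\le m-1\}$.
\end{proof}

We now define a closure space on $E'=\{0,1\}^E$. For nonempty $Y\subseteq E'$, let $\delta(Y)\subseteq E$ be the set of coordinates that are not constant on $Y$. Choose $y\in Y$ and put
\begin{equation}\label{eq:cube}
\cl'(Y)=\{z\in E':z(x)=y(x)\text{ for all }x\notin\cl(\delta(Y))\}.
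\end{equation}
Put also $\cl'(\varnothing)=\varnothing$. The set in \eqref{eq:cube} does not depend on the choice of $y$. It is the subcube containing $Y$ whose set of free coordinates is $\cl(\delta(Y))$. The operator $\cl'$ is extensive and monotone, and it is idempotent because $\delta(\cl'(Y))=\cl(\delta(Y))$. Thus $E'$ is a closure space. Its singletons are closed, and for nonempty $Y$ we have
\begin{equation}\label{eq:faces}
Y\in\cK(E')\quad\Longleftrightarrow\quad\delta(Y)\in\cK(E).
\end{equation}

Three vertices of a cube, like three leaves of a tree, are joined to a median by three disjoint branches. This is the reason for the next lemma.

\begin{lemma}\label{lem:breadth}
If $E$ has breadth at most two, then so does $E'$.
\end{lemma}

\begin{proof}
Suppose that $\{y_1,y_2,y_3\}\subseteq E'$ is an independent triple. Throughout, $\{i,j,k\}=\{1,2,3\}$. Let $A_i$ be the set of coordinates in which $y_i$ differs from both $y_j$ and $y_k$. Since each coordinate takes only two values, the sets $A_1,A_2,A_3$ are pairwise disjoint, and
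\[
\delta(\{y_j,y_k\})=A_j\cup A_k.
\]
Outside $A_j\cup A_k$, the points $y_j$ and $y_k$ agree, and $y_i$ differs from them precisely on $A_i$. Hence \eqref{eq:cube} gives
\[
y_i\in\cl'(\{y_j,y_k\})\quad\Longleftrightarrow\quad A_i\subseteq\cl(A_j\cup A_k).
\]
By independence, we may choose $a_i\in A_i\setminus\cl(A_j\cup A_k)$ for each $i$. Then $a_i\notin\cl(\{a_j,a_k\})$ for each $i$. So $\{a_1,a_2,a_3\}$ is an independent triple in $E$, a contradiction.
\end{proof}

We use the nerve lemma in the following form \cite[Theorem~10.6]{Bjorner}. If a finite regular cell complex is covered by subcomplexes whose nonempty intersections are all contractible, then it is homotopy equivalent to the nerve of the cover.

\begin{lemma}\label{lem:homology}
For every $q\ge0$, the space $\widetilde H_q(\cK(E);\kk)$ is isomorphic to a direct summand of $\widetilde H_{q+1}(\cK(E');\kk)$.
\end{lemma}

\begin{proof}
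Let $\mathcal Q$ be the set of faces of the solid cube $[0,1]^E$ whose sets of free coordinates belong to $\cK(E)$, and let $Z$ be their union. By \eqref{eq:faces}, the complex $\cK(E')$ is the union of the simplices on the vertex sets of the members of $\mathcal Q$. Faces of a cube have a common point exactly when they have a common vertex, and their intersection is then a face. The two covers therefore have the same nerve, and their nonempty intersections are contractible. It follows that $\cK(E')\simeq Z$.

The cellular chain complex of $[0,1]$ has a basis $o,u,e$, where $o=[0]$, $u=[1]-[0]$, and $e$ is the edge, so that $\partial e=u$. Fix an order on $E$. For $X\subseteq U\subseteq E$, let $c_{X,U}$ be the tensor product with factor $e$ in the positions of $X$, factor $u$ in those of $U\setminus X$, and factor $o$ elsewhere. The chains $c_{X,U}$ with $X\in\cK(E)$ form a basis of the cellular chain complex of $Z$. If $X=\{x_0<\dots<x_l\}$, then
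\[
\partial c_{X,U}=\sum_{i=0}^l(-1)^ic_{X\setminus\{x_i\},U}.
\]
Thus the chain complex splits as a direct sum over $U$. The summand for $U=E$ is the augmented chain complex of $\cK(E)$, shifted up by one. Its homology in degree $q+1$ is $\widetilde H_q(\cK(E);\kk)$.
\end{proof}

\begin{theorem}\label{thm:spaces}
Let $E_0$ be a two-point set in which every subset is closed, and put $E_{q+1}=E_q'$. Then, for every $q\ge0$, the closure space $E_q$ has breadth two, and $\widetilde H_q(\cK(E_q);\kk)\ne0$ over every field.
\end{theorem}

\begin{proof}
The space $E_0$ has breadth two, and $\cK(E_0)$ consists of two isolated vertices. Lemmas~\ref{lem:breadth} and~\ref{lem:homology} give the upper bound on the breadth and the nonvanishing of homology by induction. Since singletons are closed, any two distinct points of $E_q$ are independent.
\end{proof}

\begin{example}
The complex $\cK(E_1)$ is a $4$-cycle. The space $E_2$ has sixteen points, and the facets of $\cK(E_2)$ are the vertex sets of the sixteen squares in a $4\times4$ grid on the torus. These are versions of the square in \cite{MS} and of the toroidal grid in \cite{PYZ}. The next space, $E_3$, has $2^{16}$ points. It gives a problem of dimension two whose nondegenerate refinements have dimension at least five.
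\end{example}

\section{Convex geometries and tolerance}\label{sec:convex}

A closure space $E$ is a \emph{convex geometry} if, whenever $C$ is closed and $x,y\notin C$ are distinct, $x\in\cl(C\cup\{y\})$ implies $y\notin\cl(C\cup\{x\})$ \cite{EJ}. In a convex geometry, every closed set $C\ne E$ can be enlarged to a closed set by adding one point. Indeed, let $C'$ be a minimal closed set properly containing $C$. Two distinct points $x,y\in C'\setminus C$ would satisfy $\cl(C\cup\{x\})=C'=\cl(C\cup\{y\})$, which is excluded. In particular, orderings as in Theorem~\ref{thm:convex} exist.

The \emph{Helly number} of $E$ is at most $r$ if every family of closed sets with empty intersection has a subfamily of at most $r$ members with empty intersection. A nonempty closed subset of $E$ is again a convex geometry and satisfies the same bound.

Throughout this section, $E$ is a convex geometry with Helly number at most $r$, and $s\ge1$. For a family of closed sets $F_v$, a set $X$ of indices, and $p\in E$, write
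\[
\mu_X(p)=|\{v\in X:p\notin F_v\}|.
\]
The first lemma is the usual link between tolerance and critical hypergraphs; compare \cite[Theorem~1.2]{KL}.

\begin{lemma}\label{lem:critical}
Let $(F_v)_{v\in\Phi}$ be closed sets such that $\mu_\Phi(p)\ge s$ for all $p\in E$. Suppose that, for each $v\in\Phi$, some point $p\notin F_v$ has $\mu_\Phi(p)=s$. Then $|\Phi|\le\eta(r,s)$.
\end{lemma}

\begin{proof}
Let $\cH$ be the hypergraph of minimal sets $X\subseteq\Phi$ with $\bigcap_{v\in X}F_v=\varnothing$. Its edges are nonempty and have at most $r$ elements. A set $A\subseteq\Phi$ meets every edge exactly when the sets $F_v$ with $v\notin A$ have a common point. Hence $\cH$ has transversal number $s$, and each $v\in\Phi$ lies in a transversal $A_v$ of cardinality $s$.

Delete edges for as long as the transversal number remains $s$, and call the result $\cH'$. Each $v$ lies in an edge of $\cH'$, because otherwise $A_v\setminus\{v\}$ would be a transversal of $\cH'$. So $\cH'$ is $\tau$-critical on $\Phi$. Make it $r$-uniform by adding new vertices, each in a single edge. This preserves the transversal number of every subfamily of edges, since a new vertex in a transversal can be replaced by an old vertex of its edge. The bound follows.
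\end{proof}

We now decompose the infeasible subfamilies by enlarging the closed sets one point at a time. Each point that is used stays exactly at the threshold $s$ from then on. As with the leaves in \cite{AN}, these points form the witness to which the counting bound is applied.

\begin{proposition}\label{prop:growth}
Let $\Phi$ and $W$ be disjoint finite sets, and let $(F_v)_{v\in\Phi\cup W}$ be closed sets. Assume that
\begin{equation}\label{eq:pinned}
\text{for each $v\in\Phi$ there is $p\notin F_v$ with $\mu_\Phi(p)=s$ and $\mu_W(p)=0$.}
\end{equation}
Then the family
\[
\cN(\Phi,W)=\{G\subseteq W:\mu_{\Phi\cup G}(p)\ge s\text{ for all }p\in E\}
\]
has an interval decomposition of width at most $\eta(r,s)-|\Phi|$.
\end{proposition}

\begin{proof}
Put $\cN=\cN(\Phi,W)$, and argue by induction on $\sum_{v\in W}|E\setminus F_v|$. If this sum is zero, then $\cN$ is empty or equals $[\varnothing,W]$. In the second case Lemma~\ref{lem:critical} gives $\eta(r,s)-|\Phi|\ge0$, as required.

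Otherwise choose $v\in W$ and $p\notin F_v$ such that $F_v\cup\{p\}$ is closed. Let $\cN'$ be the family obtained when $F_v$ is replaced by $F_v\cup\{p\}$. Condition \eqref{eq:pinned} still holds after this replacement, so $\cN'$ has a decomposition of the required width by induction. Moreover, $\cN'\subseteq\cN$, and $\cN'$ is closed under taking supersets in $W$.

From now on we use the original sets. The replacement affects only the count at $p$, so
\[
\cN\setminus\cN'=\{G\in\cN:v\in G,\ \mu_{\Phi\cup G}(p)=s\}.
\]
Let $W_p=\{u\in W:p\in F_u\}$, and divide this family according to $A=G\setminus W_p$. The possible sets $A$ are the subsets of $W\setminus W_p$ that contain $v$ and have cardinality $s-\mu_\Phi(p)$. The part belonging to $A$ is
\[
\{A\cup G':G'\in\cN(\Phi\cup A,W_p)\}.
\]

The pair $(\Phi\cup A,W_p)$ satisfies \eqref{eq:pinned}. For an index in $A$, the point $p$ works. For an index in $\Phi$, the previous point still works, because it lies in $F_u$ for all $u\in W$. Since $v\notin W_p$, the induction parameter has decreased. Hence the part belonging to $A$ has a decomposition of width at most
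\[
|A|+\eta(r,s)-|\Phi\cup A|=\eta(r,s)-|\Phi|.
\]
All the sets $A$ have the same cardinality, so members of different parts are incomparable. Concatenating the parts in any order, followed by $\cN'$, completes the proof.
\end{proof}

\section{Proof of the main theorem and consequences}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:LP} to the space $E_q$ of Theorem~\ref{thm:spaces}. The resulting LP-type problem has dimension two, and its sublevel complex $\cK(E_q)$ has nonzero reduced homology in degree $q$. By Corollary~\ref{cor:witness}, every nondegenerate refinement has dimension at least $q+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comatching}]
Let $\cF$ be the set of facets of $\cK(E_q)$. These are the maximal proper closed subsets of $E_q$. By the nerve lemma, the nerve of $\cF$ is homotopy equivalent to $\cK(E_q)$, so it has nonzero reduced homology in degree $q$.

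Suppose that $F_1,F_2,F_3\in\cF$ and $x_1,x_2,x_3\in E_q$ satisfy $x_i\in F_j$ if and only if $i\ne j$. For $\{i,j,k\}=\{1,2,3\}$, we then have $\cl(\{x_j,x_k\})\subseteq F_i$ and $x_i\notin F_i$. Thus $\{x_1,x_2,x_3\}$ is independent, contrary to Theorem~\ref{thm:spaces}. So the comatching number is at most two. It equals two because $\cK(E_q)$ is not a simplex and hence has two distinct facets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Put $r=d+1$, $s=t+1$, and $\eta=\eta(r,s)$. We decompose each level set of the monotone function $w_t$. The level set of $m+1$ is $\cN(\varnothing,V)$, which has a decomposition of width at most $\eta$ by Proposition~\ref{prop:growth}.

Now let $j\le m$ and $W=\{v\in V:p_j\in F_v\}$. A set $G$ has value $j$ exactly when $A=G\setminus W$ has at most $t$ elements and $\mu_G(p_i)\ge s$ for all $i<j$. Fix such a set $A$. We work in the convex geometry $C=\{p_1,\dots,p_j\}$ with the closed sets $F_v\cap C$. Let $\Phi$ consist of $A$ and of $s-|A|$ new indices, and assign the closed set $C\setminus\{p_j\}$ to each new index. Then $|\Phi|=s$, and the point $p_j$ verifies \eqref{eq:pinned} for every index in $\Phi$.

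The new indices do not affect the counts at $p_1,\dots,p_{j-1}$. Therefore the sets $G$ of value $j$ with $G\setminus W=A$ are exactly the sets $A\cup G'$ with $G'\in\cN(\Phi,W)$. By Proposition~\ref{prop:growth}, they have a decomposition of width at most
\[
|A|+\eta-s\le\eta-1.
\]

Concatenate these decompositions in order of increasing $j$, and for fixed $j$ in order of increasing $|A|$. The result is a decomposition of $\{G:w_t(G)\le m\}=\cT_t(\cK)$ of width at most $\eta-1$. Lemma~\ref{lem:intervals}(iii) now gives (ii). Appending the level set of $m+1$ and applying Lemma~\ref{lem:intervals}(ii) gives (i).
\end{proof}

\begin{corollary}\label{cor:KL}
If $\cK$ is $1$-collapsible, then $\cT_t(\cK)$ is $(2t+1)$-collapsible for every $t\ge0$.
\end{corollary}

\begin{proof}
We may assume that $\cK$ is nonvoid. On its vertex set, $\cK$ is the clique complex of a chordal graph \cite{Wegner}. By \cite{Gavril}, this graph is the intersection graph of a family of subtrees of a finite tree. Pairwise intersecting subtrees have a common node, so $\cK$ is the nerve of this family. Elements of the ground set that are not vertices of $\cK$ are represented by the empty set. The subtrees of a tree, together with the empty set, form a convex geometry \cite[Lemma~5.2]{AN} with Helly number at most two. Theorem~\ref{thm:convex}(ii) applies with $d=1$, and $\eta(2,t+1)-1=2t+1$.
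\end{proof}

Theorem~\ref{thm:comatching} also has an algebraic form.

\begin{corollary}
For every $q\ge0$, there is a squarefree monomial ideal $J$ in a polynomial ring $S$ over $\kk$ such that $\pd S/J\ge q+2$ and, among any three minimal generators of $J$, one divides the least common multiple of the other two.
\end{corollary}

\begin{proof}
Let $S=\kk[x_v:v\in E_q]$, and let $J$ be generated by the monomials $m_F=\prod_{v\notin F}x_v$, where $F$ runs over the facets of $\cK(E_q)$. Given three facets, one contains the intersection of the other two, since otherwise they would form a comatching of size three. This is the stated divisibility property. The ideal $J$ is the Alexander dual of the Stanley--Reisner ideal $I$ of $\cK(E_q)$. Hochster's formula gives $\reg I\ge q+2$, and Terai's theorem gives $\pd S/J=\reg I$; see \cite[Theorem~8.1.1 and Proposition~8.1.10]{HH}.
\end{proof}

\begin{remark}\label{rem:size}
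If $(V,w)$ has dimension one, then $w(G)$ is the maximum of $w(\varnothing)$ and the values $w(\{h\})$ with $h\in G$. Breaking ties among the values $w(\{h\})>w(\varnothing)$ gives a nondegenerate refinement of dimension one. So Theorem~\ref{thm:main} has no analogue below dimension two.

Let $g(n)$ be the least dimension that suffices to remove degeneracy from all problems of dimension two with $n\ge2$ constraints. The function $g$ is nondecreasing, since one may add constraints that never change the value. As $|E_0|=2$ and $|E_{q+1}|=2^{|E_q|}$, the proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} give
\[
\log^*n\le g(n)\le1+4\ln(n+1),
\]
where $\log^*$ is the iterated binary logarithm. We do not know the order of growth of $g$.
\end{remark}

\section*{Declarations}

\subsection*{Data Availability}
The arguments use no data sets and no computer calculations.

\end{document}
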